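\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\begin{frontmatter}
\title{Nonredundant Frames of Ridge Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Directional Gabor systems, ridgelets and exponentials all consist of ridge functions. We study when such functions can give a stable representation without redundancy. We prove that every bounded convex domain in the plane has an orthonormal basis of ridge functions. This extends the Logan--Shepp theorem for the disk, and includes the triangle, which has no Riesz basis of exponentials. In dimension $d\ge3$ we prove that the ball has no Riesz basis of ridge functions, whatever the directions and profiles. In fact, every frame of ridge functions on the ball has infinite excess. For $d\ge 3$, the recent theorem of Wan and Ortega-Cerd\`a on the ball is the case of exponential profiles.
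\end{abstract}
\end{frontmatter}

\section{Introduction}\label{sec1}

For a window $g$ on the real line, numbers $m,t\in\R$ and a direction $u\in S^{d-1}$, the corresponding \emph{directional Gabor atom} is
\[
g_{m,t,u}(x)=e^{2\pi i m\,u\cdot x}g(u\cdot x-t),\qquad x\in\R^d.
\]
It is a \emph{ridge function}, that is, a function of $u\cdot x$ alone. Grafakos and Sansing \cite{GS} obtained continuous and semi-discrete expansions in weighted atoms of this kind; see also \cite{CFM}. Czaja, Manning, Murphy and Stubbs \cite{CMMS} obtained fully discrete frames for functions supported in a cube. They raised the question of tightness, and they tested both redundant and nonredundant versions of their system. The best possible outcome of any such discretization is an orthonormal basis, and the next best is a Riesz basis.

The same issue is familiar in wavelet analysis. Cand\`es \cite{Ca} built frames of ridgelets for compactly supported functions. Donoho \cite{Do} built orthonormal ridgelets in the plane, but these are no longer ridge functions.

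The bases of true ridge functions known to us come from two sources. One is tomography: Logan and Shepp \cite{LS} found an orthonormal basis of ridge polynomials on the disk. Its counterpart on the ball \cite{Pe} is redundant. The other source is exponentials, together with periodic variants on the cube \cite{SV}. A convex planar domain has an orthogonal basis of exponentials only if it is a parallelogram or a centrally symmetric hexagon \cite{IKT}. Riesz bases of exponentials exist on zonotopes \cite{DL}. Following work of Kozma, Nitzan and Olevskii \cite{KNO}, Wan \cite{Wan} and Ortega-Cerd\`a \cite{OC} recently proved that they do not exist on balls or triangles. Consequences for polynomial interpolation are drawn in \cite{Hu}. The proofs in \cite{Wan,OC} use the fact that an exponential is an eigenfunction of every translation. A general ridge function lacks this property, and the disk shows that the conclusion can then change.

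Here we allow every element of the system its own profile and direction. We prove that in the plane the obstructions disappear: \emph{every bounded convex planar domain has an orthonormal basis of ridge functions} (Theorem \ref{plane}). In higher dimensions no choice of profiles helps: \emph{for $d\ge3$, every frame of ridge functions on the ball has infinite excess} (Theorem \ref{ball}). The second result applies to all directional Gabor systems, weighted or not, and to all systems of true ridgelets.

Section \ref{sec2} collects definitions and tools. Section \ref{sec3} treats the ball. Section \ref{sec4} gives a simple planar example, which Section \ref{sec5} develops into an orthonormal basis. Section \ref{sec6} summarizes the results and their limits.

\section{Background}\label{sec2}

Inner products are linear in the first variable. We write $a\lesssim b$ for $a\le Cb$, where $C$ does not depend on the parameters being varied.

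\begin{defn}
A sequence $\{\varphi_j\}$ in a Hilbert space is a \emph{frame} if its analysis operator $Jf=(\ip{f}{\varphi_j})_j$ satisfies $A\|f\|^2\le\|Jf\|_{\ell^2}^2\le B\|f\|^2$ with $0<A\le B<\infty$. Its \emph{excess} is the codimension of the range of $J$ in $\ell^2$. A \emph{Riesz basis} is a frame of excess zero.
\end{defn}

\begin{defn}
Let $\Omega\subset\R^d$ be bounded, open and convex. A function $\varphi\in L^2(\Omega)$ is a \emph{ridge function} if $\varphi(x)=\phi(u\cdot x)$ for some $u\in S^{d-1}$ and some measurable \emph{profile} $\phi$.
\end{defn}

If arbitrary measurable windows are admitted, then sequences of ridge functions on $\Omega$ are the same as discrete directional Gabor systems in $L^2(\Omega)$. Indeed, each profile is needed only on a fixed bounded interval, so all the profiles can be placed far apart in one window.

Let $\mathbb{H}_\ell$ be the space of spherical harmonics of degree $\ell$ on $S=S^{d-1}$. The Gegenbauer polynomials $C_n^{d/2}$ are an orthogonal basis for the weight $(1-t^2)^{(d-1)/2}$ on $[-1,1]$. We need the following classical decomposition of $L^2$ of the unit ball $B^d$; see \cite[Section 3]{Pe}.

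\begin{thm}\label{svd}
There are constants $c_n>0$ such that the map $f\mapsto(f_n)_{n\ge0}$,
\[
f_n(u)=c_n\int_{B^d}f(x)\,C_n^{d/2}(u\cdot x)\,dx,
\]
is unitary from $L^2(B^d)$ onto $\bigoplus_{n\ge0}(\mathbb{H}_n\oplus\mathbb{H}_{n-2}\oplus\cdots)$.
\end{thm}

We take limits of Hilbert spaces by ultraproducts. Fix a free ultrafilter on the positive integers. The \emph{ultraproduct} of Hilbert spaces $\cH_R$ is the space of bounded sequences $(f_R)$, with inner product $\lim\ip{f_R}{f'_R}$ along the ultrafilter, modulo null vectors. It is a Hilbert space. Uniformly bounded sequences of operators act on it, and this action respects products, adjoints and the continuous functional calculus.

\section{Ruling Out Bases on the Ball}\label{sec3}

In this section $d\ge3$, and $\{\varphi_j\}$ is a frame for $L^2(B^d)$ of ridge functions with directions $u^{(j)}$. We normalize the lower frame bound to be $1$.

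Let $K_n$ be the space of functions in $L^2(S)$ of parity $(-1)^n$, and put $K=\bigoplus_{n\ge0}K_n$. We regard $n$ and $\ell$ as commuting operators on $K$, equal to these numbers on $\mathbb{H}_\ell\subset K_n$. Set
\[
X=n-\ell,\qquad \Pi=\one_{X\ge0}.
\]
Theorem \ref{svd} identifies $L^2(B^d)$ with $\Pi K$. Expanding the profiles in Gegenbauer polynomials gives numbers $a_{jn}$ with
\[
(Jf)_j=\sum_n a_{jn}f_n(u^{(j)}).
\]
This formula defines $Jf$ as a sequence for every \emph{finite} vector $f\in K$, meaning one that involves finitely many pairs $(n,\ell)$. If $\mu$ is an even polynomial, then
\begin{equation}\label{module}
J(\mu f)=\mu Jf,
\end{equation}
where $\mu$ multiplies the $j$th term of a sequence by $\mu(u^{(j)})$. This identity will replace translation invariance.

We first discard the summands with $n<2R$, and show that $J$ is then bounded somewhat beyond $\Pi K$. For a large integer $R$, put $K^R=\bigoplus_{n\ge2R}K_n$.

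\begin{lem}\label{extension}
The operator $J_R=J\one_{X\ge-R}$ extends to a bounded operator $K^R\to\ell^2$, and $\|J_R\|\le C_0$ with $C_0$ independent of $R$.
\end{lem}

\begin{proof}
Regard $Y\in\mathbb{H}_\ell$ as a homogeneous polynomial. The product $u_aY$ with a coordinate function lies in $\mathbb{H}_{\ell+1}\oplus\mathbb{H}_{\ell-1}$, and its second component is $\partial_aY/(2\ell+d-2)$. By Euler's identity, the map $A\mapsto\sum_au_aAu_a$ acts on functions of $\ell$ as the transition operator of a random walk. The walk steps from $\ell$ to $\ell\pm1$ with probability $\frac12(1\pm\alpha_\ell)$, where $\alpha_\ell=(d-2)/(2\ell+d-2)$.

Let $k=2R^2$, and let $\mu$ run over the $d^k$ products $u_{a_1}\cdots u_{a_k}$. Then $\sum\mu^2=1$. On $\mathbb{H}_\ell\subset K_n$, the operator $\Gamma=\sum\mu\Pi\mu$ equals the probability that the walk from $\ell$ is at most $n$ after $k$ steps.

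Suppose $2R\le n<\ell\le n+R$. By Donsker's theorem, a fixed fraction of the $2^k$ paths stay above $\ell-3R/2$ and end below $\ell-R$. Along such a path $\alpha\le d/R$. Pair each upward step with a downward step across the same edge, and note that $(1+\alpha_i)(1-\alpha_{i+1})\ge1-\alpha_i^2$. The path therefore has probability at least
\[
2^{-k}(1-d^2/R^2)^{R^2}(1-d/R)^{3R/2}\gtrsim2^{-k}.
\]
Hence a finite $f\in K^R$ supported in $-R\le X<0$ can be written as $f=\Gamma f'$ with $\|f'\|\lesssim\|f\|$. By \eqref{module} and the Cauchy--Schwarz inequality in each coordinate,
\[
\|Jf\|^2=\Big\|\sum\mu J\Pi\mu f'\Big\|^2\le\sum\|J\Pi\mu f'\|^2\le B\|f'\|^2.
\]
On $X\ge0$ the frame bound applies directly.
\end{proof}

Let $h$ be a real quadratic form, restricted to $S$, and let $U_h$ be multiplication by $e^{iRh}$. If $|h|\le1/100$, then by Taylor's formula $e^{iRh}$ is uniformly within $(4e/100)^{R/4}$ of an even polynomial of degree at most $R/2$. So, up to an error $o(1)$ in norm, $U_h$ changes $X$ by at most $R/2$. Moreover,
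\begin{equation}\label{intertwine}
\|(J_RU_h-U_hJ_R)\one_{X\ge-R/2}\|\to0\qquad(R\to\infty),
\end{equation}
uniformly in such $h$.

Next we describe the projections $\Pi_h=U_h^*\Pi U_h$ on the ultraproduct $\cH$ of the spaces $K^R$. The description must be uniform in $n$, because one profile may involve all degrees. Let $\nabla$ and $\Delta$ be the gradient and Laplacian of $S$. Put
\[
W=n+\ell+d-2,\qquad L_h=-i[\Delta,h]=-i(2\nabla h\cdot\nabla+\Delta h),
\]
and consider on $K^R$ the uniformly bounded operators
\[
\rho=(1+X^2/R^2)^{-1/2},\quad x=\rho X/R,\quad w=n/W,\quad r=R/W,\quad p_h=W^{-1}L_h.
\]
Let $\mathcal A$ be the $C^*$-algebra on $\cH$ generated by these and by the even polynomials in $u$. Define
\[
q(h)=x-\rho\,(p_h+r|\nabla h|^2).
\]

\begin{lem}\label{model}
The algebra $\mathcal A$ is commutative. At each point $z$ of its spectrum, $q_z(h)=q(h)(z)$ is a nonzero concave polynomial in $h$ of degree at most two. If $\sE$ is the spectral measure of $\mathcal A$ and $|h|\le1/100$, then
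\begin{equation}\label{sandwich}
\sE\{z:q_z(h)>0\}\le\Pi_h\le\sE\{z:q_z(h)\ge0\}.
\end{equation}
\end{lem}

\begin{proof}
The functions $\rho,x,w,r$ change by $O(1/R)$ when $\ell$ changes by a bounded amount. Polynomials and the operators $L_h$ preserve $n$ and change $\ell$ by a bounded amount. The commutator of $L_h$ with a polynomial has order zero, and $[L_h,L_{h'}]$ has order one. It follows that $p_h-p_h^*$ and all commutators of generators are $O(1/R)$. So $\mathcal A$ is commutative and $q_z$ is real. It is concave because $\rho r|\nabla h|^2\ge0$.

The operator $\sum_{a,b}L_{u_au_b}^2+8\Delta$ has order at most one, as one sees from its principal symbol. Also $2n-W=X-d+2$. Thus, in $\mathcal A$,
\[
\sum_{a,b}p_{u_au_b}^2=8(1-w)^2,\qquad\rho(2w-1)=xr,\qquad x^2+\rho^2=1.
\]
If the constant term $x(z)$ of $q_z$ vanishes, then $\rho(z)=1$ and $w(z)=1/2$, so the linear term of $q_z$ does not vanish.

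Let $Y=WX=n(n+d-2)+\Delta$ and
\[
Y_h=U_h^*YU_h=Y-RL_h-R^2|\nabla h|^2.
\]
For each $R$ we have $\Pi_h=\one_{Y_h\ge0}$ and
\[
(q(h)-i\rho w)\Big(\frac{Y_h}{nR}-i\Big)^{-1}=\rho w.
\]
Since $W\le3n+|X|$, we have $w\ge\rho/4$. Where $\rho=0$ we have $q(h)=\pm1$. Hence $q(h)-i\rho w$ is invertible in $\mathcal A$, and the resolvent belongs to $\mathcal A$. Consequently, for $\phi\in C_0(\R)$, the operator $\phi(Y_h/nR)$ belongs to $\mathcal A$ and equals $\phi(q(h)/\rho w)$ on $\{\rho>0\}$. Taking $\phi$ positive exactly on $(0,\infty)$, and then exactly on $(-\infty,0)$, gives
\[
\sE\{\rho>0,\ q(h)>0\}\le\Pi_h,\qquad\sE\{\rho>0,\ q(h)<0\}\le1-\Pi_h.
\]
Finally, $U_h$ changes $X$ by at most $R/2$ in the limit. Therefore $\sE\{x=1\}\le\one_{X\ge R}\le\Pi_h$ and $\sE\{x=-1\}\le\one_{X\le-R}\le1-\Pi_h$. This accounts for $\{\rho=0\}$.
\end{proof}

The next lemma is a stable, abstract form of the boundary crossing argument of \cite{Wan,OC}. The use of a control measure and a generic boundary point is as in \cite{OC}. For $N\ge2$, let $\mathcal K$ be the compact set of concave polynomials of degree at most two on $\R^N$ whose coefficient vector has norm one. Let $q_0\in\mathcal K$ be the positive multiple of $-(\eta_1+\eta_2^2)$.

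\begin{lem}\label{crossing}
For every $C$ there are $\epsilon>0$ and a finite set $F\subset\{\eta\in\R^N:|\eta|<1\}$ with the following property. There is no spectral measure $\sE$ on $\mathcal K$, together with a Hilbert space operator $\mathbf J$ of norm at most $C$ and a unit vector $G$, such that for all $\eta\in F$:
\begin{enumerate}
\item[(i)] $G$ is in the range of $\sE\{q:\|q-q_0\|\le\epsilon\}$;
\item[(ii)] $\|\mathbf Jf\|\ge\|f\|$ on the range of $\sE\{q:q(\eta)>0\}$;
\item[(iii)] some $f_\eta$ in the range of $\sE\{q:q(\eta)\ge0\}$ has $\|f_\eta\|\le C$ and $\|\mathbf Jf_\eta-\mathbf JG\|\le\epsilon$.
\end{enumerate}
\end{lem}

\begin{proof}
Otherwise, take examples with $\epsilon\to0$ and with $F$ increasing to the set of rational points of the open unit ball. Form the ultraproduct of the associated representations of $C(\mathcal K)$. Conditions (i)--(iii) can be tested with continuous functions that vanish off the open sets, or on the closed sets, in question. So they pass to the limit, and we obtain an example with $\epsilon=0$ that works for all rational $\eta$ in the ball.

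Let $\nu$ be a finite measure that dominates the countably many measures $\|\sE(\cdot)f_\eta\|^2$, in the sense of absolute continuity. A polynomial $q\in\mathcal K$ that vanishes on a set of positive area in $\{q_0=0\}$ is a multiple of $q_0$, and equals $q_0$ by concavity. By Fubini's theorem there is $\eta_*$ in the open ball with
\[
q_0(\eta_*)=0,\qquad\nu\{q\ne q_0:q(\eta_*)=0\}=0.
\]
Choose rational points $\eta^k\to\eta_*$ with $q_0(\eta^k)<0$, such that $f_{\eta^k}$ converges weakly to some $f$. Then $\mathbf Jf=\mathbf JG$. For each $t>0$ and large $k$, the vector $f_{\eta^k}$ has no spectral mass on $\{q(\eta_*)=0\}$ or on $\{q(\eta_*)<-t\}$. Hence $f$ is in the range of $\sE\{q(\eta_*)>0\}$. In particular $f\perp G$.

Now let rational points $\eta$ tend to $\eta_*$ with $q_0(\eta)>0$. Then $\sE\{q(\eta)>0\}(f-G)\to f-G$ by dominated convergence. By (ii), $0=\|\mathbf J(f-G)\|\ge\|f-G\|\ge1$, which is absurd.
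\end{proof}

The vector $G$ will be a wave packet. Fix a smooth compactly supported $\chi$ equal to $1$ near $0$. For $v\in S$ and $\xi\perp v$, define the even function
\[
G_{v,\xi}(u)=c_R\,\chi\big(R^{2/3}|u-(v\cdot u)v|\big)\,e^{i(\xi\cdot u)(v\cdot u)},\qquad\|G_{v,\xi}\|=1.
\]
It lives within $O(R^{-2/3})$ of $\pm v$. Let $|\xi|=O(R)$, and let $\mu$ be an even polynomial. Taylor expansion and differentiation give, in $L^2(S)$ and uniformly in $v,\xi$,
\begin{gather}
U_hG_{v,\xi}=e^{iRh(v)}G_{v,\xi+R\nabla h(v)}+o(1),\qquad \mu G_{v,\xi}=\mu(v)G_{v,\xi}+o(1),\label{shift}\\
L_hG_{v,\xi}=2(\nabla h(v)\cdot\xi)G_{v,\xi}+o(R),\qquad\Delta G_{v,\xi}=-|\xi|^2G_{v,\xi}+o(R^2).\notag
\end{gather}
Place $G_{v,\xi}$ in $K_n$, where $n$ is even and $2R\le n=O(R)$. By these formulas it defines a joint eigenvector of $\mathcal A$. At the corresponding point $z$, the polynomial $q_z(h)$ is a positive multiple of
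\begin{equation}\label{symbol}
\lim R^{-2}\big(n^2-|\xi+R\nabla h(v)|^2\big).
\end{equation}
We also have, for even $f\in L^2(S)$,
\begin{equation}\label{bessel}
\int_S\int_{v^\perp}|\ip{f}{G_{v,\xi}}|^2\,d\xi\,dv\lesssim\int_S\int_S|f(u)|^2|G_{v,0}(u)|^2\,du\,dv=\|f\|^2.
\end{equation}
Here the inequality is Plancherel's theorem in the chart $y=(v\cdot u)(u-(v\cdot u)v)$.

It remains to find a wave packet that does not notice the discarded summands. This is a matter of counting dimensions.

\begin{thm}\label{ball}
Let $d\ge3$. Every frame of ridge functions for $L^2(B^d)$ has infinite excess. In particular, $L^2(B^d)$ has no Riesz basis of ridge functions.
\end{thm}

\begin{proof}
Suppose that the excess is finite. Let $Q_R$ project $\ell^2$ onto the orthogonal complement of the closed subspace $J(\Pi K^R)$. We have discarded the polynomials of degree less than $2R$, so $Q_R$ has rank $O(R^d)$. Hence $\|Q_RJ_R\|_{HS}^2\lesssim R^d$.

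Take $\epsilon$ and $F$ from Lemma \ref{crossing}, with $N=d(d+1)/2$ and $C=C_0$. Let $h_3,\dots,h_N$ be the quadratic monomials other than $u_1u_2$ and $u_1u_3$. With $\kappa=1/200$ and a large parameter $\tau$, parametrize the quadratic forms by
\[
h_\eta=\kappa\eta_2u_1u_3+\frac1\tau\Big(\frac{\kappa^2}{2}\eta_1u_1u_2+\sum_{i\ge3}\eta_ih_i\Big).
\]
Then $|h_\eta|\le1/100$ for $|\eta|<1$. Write $U_\eta=U_{h_\eta}$.

Let $\lambda>0$ be small. Choose an even integer $n\in[\tau R,(1+\lambda)\tau R]$, then a number $s\in[n,n+\lambda R/\tau]$, and then a rotation $O$, each uniformly at random. Let $G_R=G_{e_1,se_2}\in K_n$. Coefficient by coefficient,
\[
R^{-2}\big(n^2-|se_2+R\nabla h_\eta(e_1)|^2\big)=-\kappa^2(\eta_1+\eta_2^2)+O(\lambda+\tau^{-2}).
\]
Fix $\lambda$ so small that, for all large $\tau$, the normalization of this polynomial is within $\epsilon$ of $q_0$.

Fix $\eta\in F$. By \eqref{shift}, the rotated vector $OU_\eta G_R$ equals $G_{v,\xi}$ up to a phase and an error $o(1)$, where $v=Oe_1$ and $\xi=O(se_2+R\nabla h_\eta(e_1))$. Each value of $n$ has probability $\lesssim(\lambda\tau R)^{-1}$. Given $n$, the length $|\xi|$ is at least $\tau R/2$ and has density $\lesssim\tau/(\lambda R)$. The pair $(v,\xi/|\xi|)$ is uniform and independent of $(n,|\xi|)$. Thus $(n,v,\xi)$ has density
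\[
\lesssim\frac1{\lambda\tau R}\cdot\frac{\tau}{\lambda R}\cdot\frac1{(\tau R)^{d-2}}=\lambda^{-2}\tau^{2-d}R^{-d}.
\]
Applying \eqref{bessel} in each $K_n$, we obtain
\[
\mathbb E\|Q_RJ_ROU_\eta G_R\|^2\lesssim\lambda^{-2}\tau^{2-d}R^{-d}\|Q_RJ_R\|_{HS}^2+o(1)\lesssim\lambda^{-2}\tau^{2-d}+o(1).
\]
Since $d\ge3$, we can fix $\tau$ so large that, for each large $R$, some choice of $n,s,O$ gives $\|Q_RJ_ROU_\eta G_R\|\le\epsilon$ for all $\eta\in F$.

In the ultraproduct put $G=(G_R)$ and $\mathbf J=(J_RO)$. Push the spectral measure of Lemma \ref{model} to $\mathcal K$ by sending $z$ to the normalization of $\eta\mapsto q_z(h_\eta)$. Condition (i) of Lemma \ref{crossing} holds by \eqref{symbol}.

By \eqref{intertwine}, there is a unitary operator $U'_\eta$ such that $\mathbf JU_\eta^{\pm1}=(U'_\eta)^{\pm1}\mathbf J$ on the range of $\one_{X\ge-R/2}$. This range contains $G$ and $\Pi\cH$. Since $\|\mathbf Jf\|\ge\|f\|$ on $\Pi\cH$, the same holds on $U_\eta^*\Pi\cH=\Pi_{h_\eta}\cH$. With \eqref{sandwich}, this gives (ii).

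Finally, choose $f_R\in\Pi K^R$ with $J_ROf_R=(1-Q_R)J_ROU_\eta G_R$. Then $\|f_R\|\le C_0$, and $f_\eta=(U_\eta^*f_R)$ satisfies (iii), again by \eqref{sandwich}. This contradicts Lemma \ref{crossing}.
\end{proof}

\section{A Simple Example in the Plane}\label{sec4}

From now on $\Omega\subset\R^2$ is bounded, open, convex and nonempty. Its boundary is positively oriented and parametrized by arc length. Let $u_\theta=(\cos\theta,\sin\theta)$, and let $\cR_\theta$ be the closed subspace of $L^2(\Omega)$ formed by the ridge functions with direction $u_\theta$. Let $\gamma_\theta$ exchange the two endpoints of each chord of $\Omega$ perpendicular to $u_\theta$. These involutions go back to John's work on the wave equation \cite{Jo}.

Write $\varphi\in\cR_\theta$ as $\Phi'(u_\theta\cdot x)$. Its \emph{primitive} $\Phi(u_\theta\cdot x)$ lies in $H^1(\Omega)$. We denote the boundary trace of the primitive, defined up to a constant, by $b_\varphi$.

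\begin{defn}
We call $\varphi\in\cR_\theta$ \emph{regular} if $b_\varphi\in H^1(\partial\Omega)$. The regular functions form a Hilbert space $\cT_\theta$ with norm $\|\varphi\|_*^2=\|\varphi\|^2+\|b_\varphi'\|_{L^2(\partial\Omega)}^2$.
\end{defn}

Bounded ridge functions are regular, so $\cT_\theta$ is dense in $\cR_\theta$. For real $\varphi\in\cT_\theta$ and $\psi\in\cT_{\theta'}$, Stokes' theorem applied to the primitives gives
\begin{equation}\label{stokes}
\sin(\theta'-\theta)\ip{\varphi}{\psi}=\omega(b_\varphi,b_\psi),\qquad\text{where }\ \omega(b,c)=\int_{\partial\Omega}b\,dc.
\end{equation}
So orthogonality between different directions is decided on the boundary.

Call an open interval $\Theta$ of length less than one \emph{admissible} if there are disjoint closed arcs $I,I'\subset\partial\Omega$ such that the following holds uniformly for $\theta,\theta'\in\Theta$. The maps $\gamma_\theta:I\to I'$ and $x\mapsto u_\theta\cdot x$ on $I$ are bi-Lipschitz onto their images, and
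\begin{equation}\label{speed}
|\gamma_\theta(x)-\gamma_{\theta'}(x)|\gtrsim|\theta-\theta'|,\qquad x\in I.
\end{equation}
Every angle lies in an admissible interval. To see this, take a chord through the center of a disk in $\Omega$, and let $I$ be a short arc around one endpoint. By convexity, the lengths of all nearby chords, and their angles with $\partial\Omega$, are bounded below.

Let $\theta\in\Theta$, and let $\beta$ be a real Lipschitz function on $\partial\Omega$ supported in $I$. There is a ridge function $\psi_\theta[\beta]\in\cT_\theta$, supported in a strip, with
\begin{equation}\label{strip}
b_{\psi_\theta[\beta]}=\beta+\beta\circ\gamma_\theta,\qquad\|\psi_\theta[\beta]\|_*\lesssim\|\beta'\|_{L^2}.
\end{equation}
A fan of thin strips of this kind can have exactly prescribed inner products.

\begin{prop}\label{fan}
If $\theta_j\in\Theta$ are $1/M$-separated, there are real $\psi_j\in\cT_{\theta_j}$ with $\|\psi_j\|^2\lesssim M$ and $\ip{\psi_i}{\psi_j}=-1$ for all $i\ne j$.
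\end{prop}

\begin{proof}
By \eqref{speed}, a subarc of $I$ of length $c/M$, with $c$ small, has disjoint images under the maps $\gamma_{\theta_j}$. Take rescaled bumps $p,q$ on this arc with $\omega(p,q)=1$. Put $\beta_j=p\cos\theta_j-q\sin\theta_j$ and $\psi_j=\psi_{\theta_j}[\beta_j]$. For $i\neq j$ we get $\omega(b_{\psi_i},b_{\psi_j})=\omega(\beta_i,\beta_j)=-\sin(\theta_j-\theta_i)$. Now use \eqref{stokes} and \eqref{strip}.
\end{proof}

\section{Constructing an Orthonormal Basis}\label{sec5}

For a finite family of real functions $\varphi_j\in\cR_{\theta_j}$, define the antisymmetric matrix
\[
\cD(\varphi)=\big(\sin(\theta_j-\theta_i)\ip{\varphi_i}{\varphi_j}\big)_{i,j},
\]
and let $\|\cD(\varphi)\|_1$ be its trace norm. We first show that a family with small trace norm can be made exactly orthogonal without changing its directions. We then show that such families always capture a fixed share of what remains to be represented.

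The first step repeats the idea of Proposition \ref{fan} at increasing frequencies, in the manner of Nash's iteration \cite{Na}. It is essential that $\delta_0$ below does not depend on the constraints $e_\alpha$.

\begin{lem}\label{orth}
For each admissible $\Theta$ there is $\delta_0>0$ with the following property. Let $V'$ be the span of finitely many real $e_\alpha\in\cT_{\vartheta_\alpha}$, let $K\ge1$, and let $M\ge K\sum\|e_\alpha\|_*^2$ be a positive integer. Let $\theta_j\in\Theta$ be $1/M$-separated angles, each of which satisfies
\begin{equation}\label{constraint}
\operatorname{dist}_*(\psi,\cT_\theta\cap V'^\perp)^2\le K\sum_\alpha\sin^2(\vartheta_\alpha-\theta)|\ip{\psi}{e_\alpha}|^2\qquad(\psi\in\cT_\theta).
\end{equation}
Suppose that $\varphi_j\in\cT_{\theta_j}$ are real, $\sum\|\varphi_j\|_*^2\le M$ and $\|\cD(\varphi)\|_1\le\delta_0$. Then there are mutually orthogonal real $\tilde\varphi_j\in\cT_{\theta_j}$ with
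\[
\tilde\varphi_j-\varphi_j\perp V',\qquad\sum\|\tilde\varphi_j\|_*^2\le4M.
\]
\end{lem}

Here $\operatorname{dist}_*$ refers to $\|\cdot\|_*$, while orthogonality refers to $L^2(\Omega)$.

\begin{proof}
Implied constants depend only on $\Omega$ and $\Theta$. There are at most $M$ angles. We describe one step, assuming that $\sum\|\varphi_j\|_*^2\le4M$ and that $\cD=\cD(\varphi)$ has $\|\cD\|_1\le\delta\le\delta_0$.

The matrix $|\cD|$ is real, and $|\cD|-i\cD$ is positive semidefinite. Writing the latter as a Gram matrix gives vectors $v_j\in\C^M$ with
\[
\operatorname{Im}\sum_\nu\overline{v_{i\nu}}\,v_{j\nu}=-\cD_{ij},\qquad\sum_j|v_j|^2\le\delta.
\]
Let $k=\lceil\delta^{-3/4}M\rceil$, and let $w_j=Uv_j$, where $U$ is a Haar random unitary operator on $\C^k\supset\C^M$. Then $\mathbb E|w_{j\nu}|^2=|v_j|^2/k$ and $\mathbb E|w_{j\nu}|^4\le2|v_j|^4/k^2$. The joint law is unchanged if the $\nu$th coordinate of all the $w_j$ changes sign.

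Divide $I$ into $k$ equal arcs $I_\nu$. On each put rescaled copies $p_\nu,q_\nu$ of two fixed real bumps, with $\omega(p_\nu,q_\nu)=1$. Set
\[
\beta_{j\nu}=(\operatorname{Re}w_{j\nu})p_\nu+(\operatorname{Im}w_{j\nu})q_\nu,\qquad\beta_j=\sum_\nu\beta_{j\nu},\qquad\psi_j=\psi_{\theta_j}[\beta_j].
\]
Then $\omega(\beta_i,\beta_j)=-\cD_{ij}$, and \eqref{strip} gives
\begin{equation}\label{cost}
\sum\|\psi_j\|_*^2\lesssim k\delta\lesssim\delta^{1/4}M.
\end{equation}
Write $\gamma_j=\gamma_{\theta_j}$ and $Z_{ij}=\omega(\beta_i\circ\gamma_i,\beta_j\circ\gamma_j)$. Since $I$ and $I'$ are disjoint, \eqref{stokes} gives
\begin{equation}\label{newD}
\cD(\varphi+\psi)_{ij}=Z_{ij}+\omega(b_{\psi_i},b_{\varphi_j})+\omega(b_{\varphi_i},b_{\psi_j}).
\end{equation}

We have $Z_{ii}=0$. For $i\ne j$, expand $Z_{ij}$ into the terms $\omega(\beta_{i\nu}\circ\gamma_i,\beta_{j\mu}\circ\gamma_j)$. Only the $O(k)$ pairs with $\gamma_i(I_\nu)\cap\gamma_j(I_\mu)\ne\emptyset$ contribute, and each contributes $O(|w_{i\nu}||w_{j\mu}|)$. If $\delta_0$ is small, these pairs have $\nu\ne\mu$, by \eqref{speed}. By the sign symmetry, terms with different sets $\{\nu,\mu\}$ are orthogonal as random variables. Hence
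\[
\mathbb E\sum_{i,j}Z_{ij}^2\lesssim\frac1k\sum_{i,j}|v_i|^2|v_j|^2\le\frac{\delta^2}{k}.
\]
Likewise, for a fixed real $b\in H^1(\partial\Omega)$,
\begin{equation}\label{cross}
\mathbb E\sum_j\omega(b_{\psi_j},b)^2\lesssim\sum_j\frac{|v_j|^2}{k}\sum_\nu\Big(\int_{I_\nu\cup\gamma_j(I_\nu)}|b'|\Big)^2\lesssim\frac{\delta}{k^2}\|b'\|_{L^2}^2.
\end{equation}
Let $\psi_j-\kappa_j$ be the point of $\cT_{\theta_j}\cap V'^\perp$ nearest to $\psi_j$ in $\|\cdot\|_*$. It is real, and $\|\kappa_j\|_*\le\|\psi_j\|_*$. By \eqref{constraint}, \eqref{stokes}, \eqref{cross} and the assumption on $M$, we have $\mathbb E\sum\|\kappa_j\|_*^2\lesssim\delta M/k^2$. By Markov's inequality we may fix $U$ so that
\[
\sum_{i,j}Z_{ij}^2\lesssim\frac{\delta^2}{k},\qquad\sum_{i,j}\omega(b_{\psi_i},b_{\varphi_j})^2+\sum_j\|\kappa_j\|_*^2\lesssim\frac{\delta M}{k^2}.
\]

The trace norm of \eqref{newD} is at most $\sqrt M$ times its Hilbert--Schmidt norm. For any vectors $y_j,z_j$, the matrix $(\sin(\theta_j-\theta_i)\ip{y_i}{z_j})$ has trace norm at most $(\sum\|y_j\|^2)^{1/2}(\sum\|z_j\|^2)^{1/2}$. This bounds the effect of subtracting the $\kappa_j$. Altogether,
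\[
\|\cD(\varphi+\psi-\kappa)\|_1\lesssim\delta\sqrt{M/k}+\sqrt\delta\,M/k\lesssim\delta^{5/4}.
\]
For small $\delta_0$, the left side is therefore at most $\delta/2$.

Repeat the step with $\delta=2^{-l}\delta_0$, $l=0,1,\dots$. By \eqref{cost}, the norms of the increments in $\bigoplus_j\cT_{\theta_j}$ have sum $O(\delta_0^{1/8}\sqrt M)$. This is at most $\sqrt M$ for small $\delta_0$. So the bound $4M$ persists, and the iteration converges to a family with $\cD(\tilde\varphi)=0$. The angles are distinct modulo $\pi$, so this family is orthogonal.
\end{proof}

The second step needs a fact about boundary values. Let $\partial$ and $\bar\partial$ be the Wirtinger derivatives.

\begin{lem}\label{weld}
For almost every $\theta$, each $\Psi\in H^1(\Omega)$ whose trace $b$ satisfies $b\circ\gamma_\theta=b$ has $\|\partial\Psi\|=\|\bar\partial\Psi\|$.
\end{lem}

\begin{proof}
Let $\sigma$ be the image of arc length under the outer normal angle, viewed as a periodic measure on $\R$. We exclude the countably many $\theta$ for which $\theta$ or $\theta+\pi$ is an atom. Then $u_\theta\cdot x$ has a unique maximum point $o_\theta$ on $\partial\Omega$. Put $t(x)=u_\theta\cdot(o_\theta-x)$.

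We claim that, for almost every $\theta$, there are a constant $C$ and arbitrarily small $m>0$ with the following property. Some function $\chi:\partial\Omega\to[0,1]$ of $t$ alone equals $1$ near $o_\theta$, is supported in an arc of length $3m$, and is $C/m$-Lipschitz.

If $\sigma$ vanishes near $\theta$, then $|t'|$ is bounded below near $o_\theta$ and the claim is clear. For almost every other angle $\theta_0$, the quantity
\[
m(r)=\min\{\sigma([\theta_0-r,\theta_0)),\ \sigma((\theta_0,\theta_0+r])\}
\]
is positive and $O(r)$ as $r\to0$. So there are arbitrarily small $r$ with $m(4r)\ge2m(r)$. By symmetry, suppose that $m=m(r)$ is the mass of $[\theta_0-r,\theta_0)$. Then $[\theta_0-4r,\theta_0-r)$ and $(\theta_0,\theta_0+r]$ both have mass at least $m$.

Take the arc with normals in $[\theta_0-r,\theta_0)$, and prolong it by length $m$ at each end. Let $\theta$ be in the middle third of $[\theta_0-r,\theta_0)$. Then $|t'|\le4r$ on the whole arc, and $|t'|\ge r/4$ on the two added pieces. By convexity, $t\ge mr/4$ off the arc. Thus $\chi=\min\{1,(2-8t/(mr))_+\}$ works for $\theta$, with $C=32$.

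Consider the set of those $\theta_0$ as above for which no $m<1/l$ works with $C=32$. We have just shown that none of its points is a point of outer density. So it is null for every $l$, and the claim follows.

Now fix $\theta$ such that the claim holds for $\theta$ and $\theta+\pi$. The quadratic form $a(b)=\|\partial\Psi\|^2-\|\bar\partial\Psi\|^2$ depends only on the trace $b$ and is continuous on $H^{1/2}(\partial\Omega)$. For Lipschitz $b$ it equals $\frac1{2i}\int\bar b\,db$. Away from $o_\theta$ and $o_{\theta+\pi}$, the map $\gamma_\theta$ is bi-Lipschitz and reverses orientation. An invariant $b$ that vanishes near these two points is therefore a limit in $H^{1/2}$ of invariant Lipschitz functions, and so has $a(b)=0$.

It suffices to show that the subspace of such $b$ is weakly dense among all invariant traces, since it is then norm dense. Truncating real and imaginary parts reduces the question to bounded $b$. The cutoffs $\chi$ are invariant and bounded in $H^{1/2}\cap L^\infty$. So $\chi b$ is bounded in $H^{1/2}$, and it tends to $0$ in $L^2$ as $m\to0$. Hence $(1-\chi)b\to b$ weakly. We do the same at $o_{\theta+\pi}$.
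\end{proof}

Let $V$ be the span of finitely many real orthonormal functions $e_\alpha\in\cT_{\vartheta_\alpha}$. Put $\cR_\theta^V=\cR_\theta\cap V^\perp$. Since $V$ has finite dimension, $\cT_\theta\cap V^\perp$ is dense in $\cR_\theta^V$. Let $N$ and $N_*$ be the spaces of holomorphic and antiholomorphic functions in $V^\perp$, with orthogonal projections $P$ and $P_*$.

The next proof treats ridge functions as eigenvectors of extensions of an isometry. This viewpoint is borrowed from Fuglede \cite{Fu} and Clark \cite{Cl}, and the function $F_f$ in the proof comes from the Sz.-Nagy--Foia\c{s} model \cite{SF}.

\begin{lem}\label{flux}
\begin{enumerate}
\item[(a)] Real functions $\varphi_j\in\cR_{\theta_j}^V$ satisfy $\|\cD(\varphi)\|_1\le\sum\|P\varphi_j\|^2$.
\item[(b)] There is an orthogonal decomposition $V^\perp=H_0\oplus H_1$ with the following properties. The space $H_1$ has a finite orthonormal basis of real regular ridge functions. For each real $f=f_0+f_1\in H_0\oplus H_1$ there is a measurable $\pi$-periodic $a\ge0$ with $\int_0^\pi a^2=\pi\|f_0\|^2$, such that for almost every $\theta$ some real $\varphi_\theta\in\cT_\theta\cap V^\perp$ satisfies
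\[
\|P\varphi_\theta\|\le a(\theta),\qquad\ip{f}{\varphi_\theta}\ge\tfrac12a(\theta)^2.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Write $\zeta=e^{2i\theta}$. The derivative along the ridges is $D_\theta=ie^{i\theta}\partial-ie^{-i\theta}\bar\partial$. As $\Omega$ is convex, $\varphi\in\cR_\theta$ if and only if
\begin{equation}\label{weak}
\ip{\bar\partial\psi}{\varphi}=\zeta\ip{\partial\psi}{\varphi}\qquad\text{for all }\psi\in H_0^1(\Omega).
\end{equation}
Let $Q$ project onto $V^\perp$. Since $\|\partial\psi\|=\|\bar\partial\psi\|$, formula \eqref{weak} for the $e_\alpha$ gives $\|Q\partial\psi\|=\|Q\bar\partial\psi\|$. The spaces $Q\partial H_0^1(\Omega)$ and $Q\bar\partial H_0^1(\Omega)$ are closed, by Poincar\'e's inequality and $\dim V<\infty$. Their complements in $V^\perp$ are $N$ and $N_*$. So there is a partial isometry $T$ on $V^\perp$ with
\[
TQ\partial\psi=Q\bar\partial\psi,\qquad T^*T=1-P,\qquad TT^*=1-P_*.
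\]
For $\varphi\in V^\perp$, condition \eqref{weak} becomes
\begin{equation}\label{eigen}
\varphi\in\cR_\theta^V\iff(1-\zeta T^*)\varphi=P\varphi.
\end{equation}
Take $\varphi\in\cR_\theta^V$ and $\varphi'\in\cR_{\theta'}^V$, and compute $\ip{T^*\varphi}{T^*\varphi'}$ in two ways. We get
\[
(1-\bar\zeta\zeta')\ip{\varphi}{\varphi'}=\ip{P_*\varphi}{P_*\varphi'}-\bar\zeta\zeta'\ip{P\varphi}{P\varphi'}.
\]
In particular $\|P\varphi\|=\|P_*\varphi\|=\|P\bar\varphi\|$. Multiplying by $e^{i(\theta-\theta')}$ shows that $2i\cD$ is a difference of two Gram matrices, each of trace $\sum\|P\varphi_j\|^2$. This proves (a). We prove (b) in four steps.

\emph{Step 1: for almost every $\theta$, the space $P\cR_\theta^V$ is dense in $N$.} Take $\theta$ as in Lemma \ref{weld}, different from all $\vartheta_\alpha$ modulo $\pi$. Let $h\in N$ be orthogonal to $\cR_\theta^V$. Since $(\cR_\theta^V)^\perp=\cR_\theta^\perp+V$, some function $h+\sum c_\alpha e_\alpha$ has integral zero on almost every chord perpendicular to $u_\theta$. It equals $D_\theta\Psi$ for
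\[
\Psi=\tilde h+\sum_\alpha\frac{c_\alpha}{\sin(\vartheta_\alpha-\theta)}\Phi_\alpha\in H^1(\Omega),
\]
where $\tilde h$ is holomorphic, $ie^{i\theta}\tilde h'=h$, and $\Phi_\alpha$ is the primitive of $e_\alpha$. So the trace of $\Psi$ is $\gamma_\theta$-invariant. Now $\partial\Phi_\alpha=\frac12e^{-i\vartheta_\alpha}e_\alpha$ and $\bar\partial\Phi_\alpha=\frac12e^{i\vartheta_\alpha}e_\alpha$, and $h$ and the $e_\alpha$ are mutually orthogonal. Hence $\|h\|^2=\|\partial\Psi\|^2-\|\bar\partial\Psi\|^2=0$. By conjugation, $P_*\cR_\theta^V$ is also dense in $N_*$.

\emph{Step 2: a formula for coefficients.} For $f\in V^\perp$ and $|z|<1$, put $F_f(z)=P(1-zT)^{-1}f$. This function lies in the $N$-valued Hardy space, because
\begin{equation}\label{hardy}
\|F_f\|_{H^2}^2=\sum_{k\ge0}\|PT^kf\|^2=\|f\|^2-\lim_k\|T^kf\|^2.
\end{equation}
A contraction on a separable space has at most countably many unimodular eigenvalues. If $\bar\zeta$ is not an eigenvalue of $T^*$, the mean ergodic theorem gives $(1-r\zeta T^*)^{-1}(1-\zeta T^*)\to1$ strongly as $r\uparrow1$. With \eqref{eigen}, this shows that for almost every $\theta$ the radial limit of $F_f$ satisfies
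\begin{equation}\label{coefficient}
\ip{f}{\varphi}=\ip{F_f(\bar\zeta)}{P\varphi}\qquad(\varphi\in\cR_\theta^V).
\end{equation}

\emph{Step 3: the decomposition.} Let $H_0=\{f\in V^\perp:T^kf\to0\}$. It is closed and $T$-invariant, and it contains $N$. For $h\in N_*$, formula \eqref{coefficient} gives
\[
|\ip{h}{P_*\varphi}|\le\|F_h(\bar\zeta)\|\,\|P_*\varphi\|.
\]
By Step 1, $\|F_h\|\ge\|h\|$ almost everywhere on the circle, so $h\in H_0$ by \eqref{hardy}. Since $TT^*=1-P_*$, it follows that $H_0$ is also $T^*$-invariant. Thus $H_1=V^\perp\ominus H_0$ reduces $T$, and $T$ is unitary on $H_1$.

Put $a(\theta)=\|F_f(\bar\zeta)\|$. By \eqref{hardy}, $\int_0^\pi a^2=\pi\|f_0\|^2$. If $a(\theta)=0$, take $\varphi_\theta=0$. Otherwise use Step 1 to choose $\varphi\in\cT_\theta\cap V^\perp$ with $\|P\varphi-\frac34F_f(\bar\zeta)\|\le\frac14a(\theta)$. Then $\varphi_\theta=\operatorname{Re}\varphi$ has the required properties, by \eqref{coefficient} and $\|P\bar\varphi\|=\|P\varphi\|$.

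\emph{Step 4: the space $H_1$.} By \eqref{eigen}, the $H_1$-component of any $\varphi\in\cR_\theta^V$ lies in $\ker(1-\zeta T^*)$. Hence $H_1\subset\cR_\theta^\perp+V$ for all but countably many $\theta$.

The moments $\mu_k(f,\theta)=\ip{f}{(u_\theta\cdot x)^k}$ are trigonometric polynomials in $\theta$. Consider the matrix $(\mu_k(e_\alpha,\theta))_{k\ge0,\alpha}$, and choose a largest minor that is not identically zero. This gives $k_0$ such that the rows with $k\le k_0$ span all the rows, for all but countably many $\theta$.

Let $f\in H_1$ be orthogonal to the polynomials of degree at most $k_0$. For nonexceptional $\theta$, choose $e\in V$ with $f-e\perp\cR_\theta$. Then $\mu_k(f,\theta)=\mu_k(e,\theta)$ vanishes for $k\le k_0$, and hence for all $k$. So $f$ is orthogonal to all polynomials, and $f=0$. Therefore $\dim H_1<\infty$, and $H_1$ is an orthogonal sum of eigenspaces of $T$.

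By \eqref{eigen}, the eigenspace for $\zeta$ is $\{\varphi\in\cR_\theta^V:P\varphi=0\}$. It is closed under conjugation, so it has a real orthonormal basis. It remains to check that its elements $\varphi$ are regular. Write $\varphi=Q\partial\psi$ with $\psi\in H_0^1(\Omega)$. Then, for some constants $c_\alpha$,
\[
\partial\psi=\varphi+\sum c_\alpha e_\alpha,\qquad\bar\partial\psi=\zeta\varphi+\sum e^{2i\vartheta_\alpha}c_\alpha e_\alpha.
\]
So $\psi=2e^{i\theta}\Phi+2\sum e^{i\vartheta_\alpha}c_\alpha\Phi_\alpha$ up to a constant, where $\Phi$ is the primitive of $\varphi$. As $\psi$ has trace zero, $b_\varphi$ is a linear combination of the $b_{e_\alpha}$ and a constant. Thus $\varphi$ is regular.
\end{proof}

\begin{thm}\label{plane}
Let $\Omega\subset\R^2$ be any bounded convex domain. Then $L^2(\Omega)$ has an orthonormal basis of real ridge functions. Moreover, every finite orthonormal system of bounded real ridge functions is contained in such a basis.
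\end{thm}

\begin{proof}
Let $V$ be spanned by a finite orthonormal system of real regular ridge functions, and let $g$ be a bounded real ridge function. We show that the system can be enlarged to another of the same kind, with span $V^+$, such that
\begin{equation}\label{gain}
\operatorname{dist}(g,V^+)^2\le(1-c)\operatorname{dist}(g,V)^2,\qquad c=c(\Omega)>0.
\end{equation}
This proves the theorem. Indeed, we apply \eqref{gain} repeatedly, letting $g$ run infinitely often through each of the functions $\cos(\xi\cdot x)$ and $\sin(\xi\cdot x)$ with $\xi\in\mathbb Q^2$.

Let $f$ be the projection of $g$ onto $V^\perp$. We may assume that $\|f\|=1$. Apply Lemma \ref{flux}(b). If $\|f_1\|^2\ge1/2$, we adjoin the basis of $H_1$ and are done. Otherwise $\int_0^\pi a^2\ge\pi/2$. A fixed finite family of admissible intervals covers $[0,\pi]$. So one of them, $\Theta$, has $\int_\Theta a^2\ge8c_1$ with $c_1=c_1(\Omega)>0$. Let $V'$ be spanned by $V$ and $g$.

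Let $\Theta_K$ be the set of $\theta\in\Theta$ for which $\varphi_\theta$ exists, $a(\theta)\le K$, $\|\varphi_\theta\|_*\le K$, and \eqref{constraint} holds for the generators of $V'$. Inequality \eqref{constraint} holds with some $K$ as soon as its sines are nonzero, since both sides are then squared norms on the same finite-dimensional quotient. So the sets $\Theta_K$ increase to a set of full measure in $\Theta$. Fix $K$ such that $\Theta_K$ has outer measure at least $4c_1$ with respect to $a^2d\theta$.

Let $M$ be large, and partition $\R$ into intervals of length $1/M$. In each interval that meets $\Theta_K$, pick a point of $\Theta_K$ at which $a^2$ is at least half of its supremum over that part of $\Theta_K$. The sum of $a^2$ over these points is at least $2c_1M$. Keeping either the even or the odd intervals, we obtain $1/M$-separated angles $\theta_j\in\Theta_K$ with
\[
s=\sum_ja(\theta_j)^2\ge c_1M.
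\]
Put $\varphi_j=(\delta_0/s)^{1/2}\varphi_{\theta_j}$. By Lemma \ref{flux},
\[
\|\cD(\varphi)\|_1\le\delta_0,\qquad\sum_j\ip{f}{\varphi_j}\ge\tfrac12(\delta_0s)^{1/2},\qquad\sum_j\|\varphi_j\|_*^2\le\delta_0K^2/c_1.
\]
For large $M$, Lemma \ref{orth} applies. The resulting functions $\tilde\varphi_j$ are orthogonal to each other and to $V$. Since $f\in V'$, we have $\ip{f}{\tilde\varphi_j}=\ip{f}{\varphi_j}$. The projection of $f$ onto their span therefore has squared norm at least
\[
\frac{\big(\sum_j\ip{f}{\tilde\varphi_j}\big)^2}{\sum_j\|\tilde\varphi_j\|^2}\ge\frac{\delta_0s}{16M}\ge\frac{\delta_0c_1}{16}.
\]
We normalize the nonzero $\tilde\varphi_j$ and adjoin them to the system. This proves \eqref{gain}.
\end{proof}

\section{Conclusions}\label{sec6}

A normalized unconditional basis of a Hilbert space is a Riesz basis, and affine maps preserve ridge functions. Theorems \ref{ball} and \ref{plane} therefore show that the following are equivalent:
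\begin{enumerate}
\item $d\le2$;
\item every bounded convex domain in $\R^d$ has an orthonormal basis of ridge functions;
\item some ellipsoid in $\R^d$ has an unconditional basis of ridge functions in $L^2$.
\end{enumerate}
In particular, for $d\ge3$ no choice of window, frequency weights or sampling set turns the systems of \cite{GS,CMMS} into a Riesz basis for the ball.

Two questions remain. The planar bases are obtained by an infinite iteration, and we make no claim about the time-frequency localization of their profiles. It would be useful to know how much localization is possible. For $d\ge3$ the shape of the domain matters, since the cube has its Fourier basis. We expect Theorem \ref{ball} to hold for all smooth convex bodies of positive curvature, but our proof relies on Theorem \ref{svd} and covers only ellipsoids.

\begin{thebibliography}{99}
\bibitem{Ca} E. J. Cand\`es, Harmonic analysis of neural networks, Appl. Comput. Harmon. Anal. 6 (1999), 197--218.
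\bibitem{CFM} O. Christensen, B. Forster, P. Massopust, Directional time-frequency analysis via continuous frames, arXiv:1402.3682.
\bibitem{Cl} D. N. Clark, One dimensional perturbations of restricted shifts, J. Anal. Math. 25 (1972), 169--191.
\bibitem{CMMS} W. Czaja, B. Manning, J. M. Murphy, K. Stubbs, Discrete directional Gabor frames, arXiv:1602.04336.
\bibitem{DL} A. Debernardi, N. Lev, Riesz bases of exponentials for convex polytopes with symmetric faces, J. Eur. Math. Soc. 24 (2022), 3017--3029.
\bibitem{Do} D. L. Donoho, Orthonormal ridgelets and linear singularities, SIAM J. Math. Anal. 31 (2000), 1062--1099.
\bibitem{Fu} B. Fuglede, Commuting self-adjoint partial differential operators and a group theoretic problem, J. Funct. Anal. 16 (1974), 101--121.
\bibitem{GS} L. Grafakos, C. Sansing, Gabor frames and directional time-frequency analysis, Appl. Comput. Harmon. Anal. 25 (2008), 47--67.
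\bibitem{Hu} X. Huang, Polynomial spaces are locally Paley--Wiener: spectral geometry and sampling redundancy, arXiv:2611.25844.
\bibitem{IKT} A. Iosevich, N. Katz, T. Tao, The Fuglede spectral conjecture holds for convex planar domains, Math. Res. Lett. 10 (2003), 559--569.
\bibitem{Jo} F. John, The Dirichlet problem for a hyperbolic equation, Amer. J. Math. 63 (1941), 141--154.
\bibitem{KNO} G. Kozma, S. Nitzan, A. Olevskii, A set with no Riesz basis of exponentials, Rev. Mat. Iberoam. 39 (2023), 2007--2016.
\bibitem{LS} B. F. Logan, L. A. Shepp, Optimal reconstruction of a function from its projections, Duke Math. J. 42 (1975), 645--659.
\bibitem{Na} J. Nash, $C^1$ isometric imbeddings, Ann. of Math. 60 (1954), 383--396.
\bibitem{OC} J. Ortega-Cerd\`a, There are no Riesz bases of exponentials in balls and triangles, arXiv:2609.18426.
\bibitem{Pe} P. P. Petrushev, Approximation by ridge functions and neural networks, SIAM J. Math. Anal. 30 (1998), 155--189.
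\bibitem{SV} C. Schneider, J. Vyb\'iral, A multivariate Riesz basis of ReLU neural networks, Appl. Comput. Harmon. Anal. 68 (2024), 101605.
\bibitem{SF} B. Sz.-Nagy, C. Foia\c{s}, Harmonic Analysis of Operators on Hilbert Space, North-Holland, 1970.
\bibitem{Wan} Z. Wan, Sets with no Riesz bases of exponentials, arXiv:2609.16674.
\end{thebibliography}

\end{document}
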